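\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Sharp bounds in the partition theorem\\ for scattered order types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand\phi{\varphi}
\newcommand\fs{{\rm FS}}
\newcommand\rk{{\rm rk}}
\newcommand\cf{{\rm cf}}
\newcommand\dom{{\rm dom}}
\newcommand\head[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand\qed{\hfill$\Box$\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
For every scattered order type $\phi$, infinite cardinal $\mu$ and
$1\le n<\omega$, some scattered type $\psi$ of size at most
$\beth_n(|\phi|+\mu^{\aleph_0})$ satisfies
$\psi\to[\phi]^n_{\mu,\aleph_0}$. Size $\beth_{n-1}(\mu^{\aleph_0})$ is not
enough in general, and the exact value between these bounds is independent
of ZFC.
\end{abstract}

This note is concerned with the size of the ordered sets in a Ramsey theorem
for scattered order types. Komj\'ath and Shelah \cite{ks} found, for each
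scattered $\phi$ and each cardinal $\mu$, a scattered $\psi$ with
$\psi\to[\phi]^1_{\mu,\aleph_0}$, and they pointed out that a copy of $\phi$
in one color cannot be expected. For infinite $\phi$ and $\mu$ their $\psi$
has size $\bigl(|\phi|^{\mu^{\aleph_0}}\bigr)^{++}$. Lambie-Hanson and
Weinert \cite{lw} extended the theorem to $\kappa$-scattered types.
Gruenhut and Shelah \cite{gs} extended it to colorings of $n$-tuples. They
iterate an end-homogenization of well founded trees, and for a target of
size $\kappa$ their bound is $\beth_{\kappa^+}(\kappa+\mu)$ already after
one step. For well ordered sets, by contrast, the Erd\H os--Rado theorem
$\beth_{n-1}(\kappa)^+\to(\kappa^+)^n_\kappa$ of \cite{er} needs only
finitely many exponentiations.

We show that finitely many suffice for scattered types too, and we determine
how many. For infinite cardinals $\kappa$, $\mu$ let $R_n(\kappa,\mu)$ be the
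least cardinal $\lambda$ such that for every scattered $\phi$ of size at most
$\kappa$ there is a scattered $\psi$ of size at most $\lambda$ with
$\psi\to[\phi]^n_{\mu,\aleph_0}$. Theorems 2 and 3 give
\[
 R_n(\kappa,\mu)\le\beth_n(\kappa+\mu^{\aleph_0}),\qquad
 R_1(\kappa,\mu)\le\kappa^{\mu^{\aleph_0}},
\]
\[
 R_n(\kappa,\mu)>\beth_{n-1}(\mu^{\aleph_0})\quad\mbox{if }\kappa>\beth_n.
\]
So under GCH, for $\kappa>\aleph_n$, the value of $R_n(\kappa,\kappa)$ is
$\kappa^{+n}$ if $\cf(\kappa)>\omega$ and $\kappa^{+(n+1)}$ if
$\cf(\kappa)=\omega$. The case $\kappa=\beth_\omega$ shows in ZFC that
$R_n(\kappa,\kappa)$ can exceed the Erd\H os--Rado cardinal
$\beth_{n-1}(\kappa)^+$. One might still hope for the bound
$\beth_{n-1}(\kappa^{\aleph_0})^+$, but by Theorem 4 the remaining gap cannot
be closed: it can be made as wide as we like, with $R_n(\kappa,\kappa)$ at
either end or at any prescribed regular cardinal in between. We do not
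determine $R_n(\kappa,\mu)$ for $\kappa\le\beth_n$, or for $\kappa$ much
larger than $\mu^{\aleph_0}$.

\head{Notation}
Throughout, $1\le n<\omega$, and $\kappa,\lambda,\mu,\nu,\theta,\tau,\chi$
are infinite cardinals. We put $\beth_0(\kappa)=\kappa$,
$\beth_{k+1}(\kappa)=2^{\beth_k(\kappa)}$ and $\beth_k=\beth_k(\aleph_0)$.
The relation $\psi\to[\phi]^n_{\mu,\aleph_0}$ says that whenever the
$n$-element subsets of a set of type $\psi$ are colored with $\mu$ colors,
only countably many colors occur on some subset of type $\phi$. A type is
{\em scattered} if the rationals do not embed into it. By Hausdorff's theorem
\cite{haus}, the scattered types are those generated from $0$ and $1$ by
sums indexed by ordinals and by reversed ordinals.

A {\em tree} is a nonempty set of finite sequences which is closed under
initial segments and has no infinite branch. We write $|s|$ for the length
of $s$, $s|j$ for its initial segment of length $j$, and $s\wedge t$ for the
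longest common initial segment of $s$ and $t$. The {\em children} of a node
are its extensions in the tree by one term. In a tree $S$ we put
$\rk_S(s)=\sup\{\rk_S(s')+1:s'\mbox{ is a child of }s\}$ and
$\rk(S)=\rk_S(\emptyset)$. Every ordinal up to $\rk(S)$ is the rank of a
node, so $|\rk(S)|\le|S|$. A {\em tree map} $e:S\to T$ sends $\emptyset$ to
$\emptyset$ and the children of each $s$ to children of $e(s)$.

In an {\em ordinal tree} the terms of the sequences are ordinals. There we
write $s\prec t$ if $s$ is a proper initial segment of $t$, or $s$ has the
smaller term at the first place where they differ. An {\em embedding} of
ordinal trees is a tree map which is strictly $\prec$-increasing on the
children of each node. As in \cite{ks}, $\fs(\alpha)$ is the tree of finite
strictly decreasing sequences of ordinals below $\alpha$. It is well ordered
by $\prec$, since $s\mapsto\omega^{s(0)}+\omega^{s(1)}+\cdots$ is increasing.
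A node of $\fs(\kappa^+)$ has at most $\kappa$ predecessors under $\prec$.

\medskip
Most of the work is done on trees which carry an ideal. An ideal is
{\em $\nu^+$-complete} if it is closed under unions of $\nu$ sets. Let $I$ be
an ideal on a tree $T$ and let $X\subseteq T$. Put $r_X(t)=-1$ for
$t\notin X$. For $t\in X$ define $r_X(t)$, by recursion, as the least ordinal
$\beta$ such that
\[
 \{t':t'\mbox{ is a child of }t,\ r_X(t')\ge\beta\}\in I.
\]
Thus, if $r_X(t)>\beta\ge0$, then outside any given member of $I$ there is a
child $t'$ of $t$ with $r_X(t')\ge\beta$. Clearly $X\subseteq Y$ implies
$r_X\le r_Y$.

Our first lemma treats $\nu$ colorings at once. Combining them into one
coloring with $2^\nu$ colors would cost an extra exponentiation. We avoid
this by asking for a large homogeneous set only for $\theta$ of the
colorings at a time. The idea of labeling a node by its ranks for all color
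patterns comes from \cite{ks}. We bound the rank of a tree of such labels,
in the spirit of the Galvin--Hajnal norm \cite{gh}.

Assume that $\mu\le\nu=\nu^\theta$. Let $P$ be the set of partial functions
from $\nu$ to ${}^\omega\mu$ of size at most $\theta$, so that $|P|=\nu$. For
an ordinal $\beta$ let $W(\beta)$ consist of the empty sequence and of all
sequences $\langle(v_j,f_j):j\le m\rangle$, where $m<\omega$,
$v_j:\nu\to\mu$ and $f_j:P\to\{-1\}\cup(\beta+1)$, such that
\begin{itemize}
\item[(a)] for every $q:\nu\to{}^\omega\mu$ there is $p\in P$ with
 $p\subseteq q$ and $f_0(p)<\beta$;
\item[(b)] if $k\le m$, $p\in P$, $f_0(p)<\beta$, and $p(i)(j)=v_j(i)$ for
 all $i\in\dom(p)$ and $j\le k$, then $f_0(p)>f_1(p)>\cdots>f_k(p)$.
\end{itemize}
This is a tree. Indeed, given an infinite branch, put $q(i)(j)=v_j(i)$ and
take $p$ as in (a). Then (b) makes $f_0(p),f_1(p),\dots$ strictly
decreasing, which is impossible. We define
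$h(\beta)=h_{\mu,\theta,\nu}(\beta)=\rk(W(\beta))$. Counting the nodes gives
\begin{equation}\label{size}
 |h(\beta)|\le(|\beta|+2)^\nu.
\end{equation}

\head{Lemma 1}
{\em Let $\mu\le\nu=\nu^\theta$, let $I$ be a $\nu^+$-complete ideal on a
tree $T$, and let $F_i:T\to\mu$ for $i\in K$, where $|K|\le\nu$. For a
partial function $p$ from $K$ to ${}^\omega\mu$ put
\[
 T[p]=\{s\in T:F_i(s)=p(i)(|s|)\mbox{ for all }i\in\dom(p)\}.
\]
If $X\subseteq T$ and $r_X(t)\ge h_{\mu,\theta,\nu}(\beta)$, then there is
$q:K\to{}^\omega\mu$ such that $r_{X\cap T[p]}(t)\ge\beta$ for every
$p\subseteq q$ of size at most $\theta$.}

\head{Proof}
By adding constant colorings we may assume that $K=\nu$. By passing to the
part of $T$ above $t$, and shifting the sequences $q(i)$ by $|t|$, we may
assume that $t=\emptyset$. Suppose that there is no such $q$. For $s\in X$
define
\[
 v_s(i)=F_i(s)\quad(i<\nu),\qquad
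 f_s(p)=\min\bigl(\beta,r_{X\cap T[p]}(s)\bigr)\quad(p\in P).
\]
Let $N_s$ be the set of those children $s'$ of $s$ for which there is
$p\in P$ with $s\in T[p]$ and $r_{X\cap T[p]}(s')\ge r_{X\cap T[p]}(s)$. It
is a union of at most $\nu$ members of $I$, so $N_s\in I$. Call $s$
{\em typical} if all its initial segments, including $s$, are in $X$, and
$s|(j+1)\notin N_{s|j}$ for $j<|s|$. The root is typical.

If $s$ is typical, then $w_s=\langle(v_{s|j},f_{s|j}):j\le|s|\rangle$ belongs
to $W=W(\beta)$. Indeed, (a) is our supposition. If $k$ and $p$ are as in
(b), then $s|0,\dots,s|k$ lie in $X\cap T[p]$, so $r_{X\cap T[p]}$ strictly
decreases along them. Its first value is below $\beta$, hence its values are
the ordinals $f_{s|j}(p)$, and (b) follows.

We check by induction on $\rk_T(s)$ that $r_X(s)\le\rk_W(w_s)$ for typical
$s$. A child $s'\in X\setminus N_s$ of $s$ is typical, so
$r_X(s')\le\rk_W(w_{s'})<\rk_W(w_s)$. Hence all children $s'$ with
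$r_X(s')\ge\rk_W(w_s)$ lie in $N_s$, as needed. For the root this gives
$r_X(\emptyset)\le\rk_W(w_\emptyset)<h(\beta)$, because $w_\emptyset$ has
length one. This contradicts the hypothesis.
\qed

For one coloring the lemma reads as follows.
\begin{itemize}
\item[$(*)$] If $\mu=\mu^{\aleph_0}$, $I$ is $\mu^+$-complete, $F:T\to\mu$
 and $r_T(\emptyset)\ge h_{\mu,\aleph_0,\mu}(\beta)$, then there is
 $X\subseteq T$ with $r_X(\emptyset)\ge\beta$ on which $F(t)$ depends only
 on $|t|$.
\end{itemize}
Call a cardinal $\lambda>\nu$ {\em $\nu$-good} if $\lambda^+$ is closed under
all the functions $h_{\mu,\theta,\nu'}$ with $\nu'\le\nu$. By (\ref{size}),
$2^\nu$ is $\nu$-good. Other good cardinals will matter only in Theorem 4.

Two $\prec$-increasing sequences $s_1,\dots,s_m$ and $s'_1,\dots,s'_m$ from
$\fs(\kappa^+)$ are {\em similar} if $|s_i\wedge s_j|=|s'_i\wedge s'_j|$ for
all $i,j$, including $i=j$. There are countably many similarity classes. Let
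$F$ be a function on the set $T^{<\omega}$ of finite sequences of nodes of
$T$. A tree map $e:\fs(\kappa^+)\to T$ is {\em $n$-uniform} for $F$ if
\[
 F\bigl(e(s_1),\dots,e(s_m)\bigr)=F\bigl(e(s'_1),\dots,e(s'_m)\bigr)
\]
for any two similar increasing sequences such that either $m\le n$, or
$s_i=s'_i$ for all $i\le m-n+1$. This is a variant of the end-uniformity of
\cite{gs}.

From \cite{gs} we also take the idea of attaching to a node a prediction,
for each length, of how the later nodes above it will be colored. There the
predictions are types over models whose sizes grow exponentially from node
to node. Here they all have the same domain.

\head{Theorem 1}
{\em Let $\mu=\mu^{\aleph_0}\le\kappa$, let $\nu=\beth_{n-1}(\kappa)$, and
let $\lambda$ be $\nu$-good. There is an ordinal $\rho<\lambda^+$ with the
following property. If $I$ is a $\nu^+$-complete ideal on a tree $T$,
$r_T(\emptyset)\ge\rho$, $F:T^{<\omega}\to\mu$ and $N:T\to I$, then some tree
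map $e:\fs(\kappa^+)\to T$ is $n$-uniform for $F$ and satisfies
\begin{equation}\label{free}
 e(s')\notin N(e(s))\qquad\mbox{whenever }s\prec s'.
\end{equation}}

\head{Proof}
We use induction on $n$. For $n=1$ let
$\rho=h_{\mu,\aleph_0,\mu}(\kappa^+)$, and take $X$ from $(*)$ for the
coloring of single nodes, so that $r_X(\emptyset)\ge\kappa^+$. Put
$e(\emptyset)=\emptyset$ and proceed by recursion along $\prec$, keeping
$r_X(e(s))\ge\min(s)$ for $s\neq\emptyset$. If $s'$ is the child of $s$ with
last term $\gamma$, then $r_X(e(s))>\gamma$. So we can choose a child $e(s')$
of $e(s)$ with $r_X(e(s'))\ge\gamma$ outside the at most $\kappa$ sets
$N(e(s''))$, $s''\prec s'$. The range of $e$ lies in $X$, hence $e$ is
$1$-uniform.

Now we pass from $n$ to $n+1$. Put $\theta=\beth_{n-1}(\kappa)$ and
$\nu=2^\theta$, and let $\lambda$ be $\nu$-good. As $\nu$ is $\theta$-good,
the statement for $n$ holds with some ordinal $\sigma<\nu^+$. For
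$\xi\le\sigma$ define
\[
 \alpha_\xi=\sup\{\beta_\zeta+1:\zeta<\xi\},\qquad
 \beta_\xi=h_{\mu,\theta,\nu}(\alpha_\xi).
\]
These ordinals are below $\lambda^+$. We show that $\rho=\beta_\sigma$ works.

Let $T,I,F,N$ be given. For $\bar a\in T^{<\omega}$ put
$F_{\bar a}(t)=F(\bar a,t)$; the notation $T[p]$ refers to these colorings.
Whenever $t\in T$, $A\in[T]^{\le\theta}$, $p:A^{<\omega}\to{}^\omega\mu$,
$\xi<\sigma$ and $r_{T[p]}(t)>\beta_\xi$, choose a child
$t'=\Gamma(t,A,p,\xi)$ of $t$ such that
\[
 t'\notin\bigcup_{a\in A}N(a),\qquad r_{T[p]}(t')\ge\beta_\xi.
\]
Since $\nu^\theta=\nu$ and $|\sigma|\le\nu$, closing off in $\theta^+$ steps
gives a set $M\subseteq T$ of size at most $\nu$ which contains $\emptyset$
and all the nodes $\Gamma(t,A,p,\xi)$ with $t\in M$ and $A\subseteq M$.

The induction hypothesis will be applied to the tree $U$ of all sequences
\[
 u=\langle(\xi_1,A_1),\dots,(\xi_k,A_k)\rangle,\qquad
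 \sigma>\xi_1>\cdots>\xi_k,\quad A_i\in[M]^{\le\theta}.
\]
Write $\xi(u)=\xi_k$ and $A(u)=A_k$, with $\xi(\emptyset)=\sigma$ and
$A(\emptyset)=\emptyset$. Let $J$ consist of the subsets of the sets
$\{u\in U:B\not\subseteq A(u)\}$, where $B\in[M]^{\le\theta}$. This is a
$\theta^+$-complete ideal. For $\zeta<\xi(u)$, the set of children $u'$ of
$u$ with $\xi(u')=\zeta$ is not in $J$. So $r_U(u)\ge\xi(u)$ by induction,
and in particular $r_U(\emptyset)\ge\sigma$.

By recursion on $|u|$ we define $t_u\in M$ and
$q_u:M^{<\omega}\to{}^\omega\mu$ so that the following hold for all $u\in U$
and all children $u'$ of $u$:
\begin{itemize}
\item[(i)] $t_{u'}$ is a child of $t_u$, and $t_{u'}\notin N(a)$ for
 $a\in A(u')$;
\item[(ii)] $q_{u'}$ and $q_u$ agree on $A(u')^{<\omega}$;
\item[(iii)] $r_{T[p]}(t_u)\ge\alpha_{\xi(u)}$ for every $p\subseteq q_u$ of
 size at most $\theta$.
\end{itemize}
Let $t_\emptyset=\emptyset$, and get $q_\emptyset$ from Lemma 1 with $X=T$
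and $K=M^{<\omega}$. Suppose that $u'$ extends $u$ by $(\xi,A)$, and let $p$
be the restriction of $q_u$ to $A^{<\omega}$. By (iii) we have
$r_{T[p]}(t_u)>\beta_\xi$, so we can put $t_{u'}=\Gamma(t_u,A,p,\xi)$. Apply
Lemma 1 to this node, with $X=T[p]$, $K=M^{<\omega}\setminus A^{<\omega}$ and
$\beta=\alpha_\xi$. If $q$ is the resulting function, put $q_{u'}=p\cup q$.
Then (i) and (ii) are clear, and (iii) holds for $u'$ because
$T[p']\supseteq T[p]\cap T[p'\cap q]$ for every $p'\subseteq q_{u'}$.

By (iii), $t_u\in T[p]$ for every one-element $p\subseteq q_u$. That is,
\begin{equation}\label{predict}
 F(\bar a,t_u)=q_u(\bar a)(|u|)\qquad(\bar a\in M^{<\omega}).
\end{equation}
Define $N'(u)=\{v\in U:t_u\notin A(v)\}\in J$ and, for $m\ge1$,
\[
 F'(u_1,\dots,u_m)=
 \bigl\langle q_{u_m|j}(t_{u_1},\dots,t_{u_m}):j\le|u_m|\bigr\rangle.
\]
The coloring $F'$ takes at most $\mu^{\aleph_0}=\mu$ values. The induction
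hypothesis gives a tree map $e':\fs(\kappa^+)\to U$ which is $n$-uniform for
$F'$ and satisfies (\ref{free}) for $N'$. Put $e(s)=t_{e'(s)}$. By the choice
of $N'$,
\begin{equation}\label{earlier}
 e(s)\in A(e'(s'))\qquad\mbox{whenever }s\prec s'.
\end{equation}
Together with (i), this shows that $e$ is a tree map satisfying (\ref{free}).

It remains to see that $e$ is $(n+1)$-uniform. For a single node,
(\ref{predict}) and (ii) give $F(e(s))=q_\emptyset(\emptyset)(|s|)$, which
depends only on $|s|$. Next let $s_1\prec\cdots\prec s_m\prec s$ with
$m\ge1$. Put $\bar a=(e(s_1),\dots,e(s_m))$ and $j=|s_m\wedge s|$. For
$j<k\le|s|$ we have $s_m\prec s|k$, so $\bar a\in A(e'(s|k))^{<\omega}$ by
(\ref{earlier}). Now (\ref{predict}) and repeated use of (ii) yield
\[
 F(\bar a,e(s))=q_{e'(s)}(\bar a)(|s|)=q_{e'(s|j)}(\bar a)(|s|)
 =q_{e'(s_m)|j}(\bar a)(|s|).
\]
The last value is determined by $j$, $|s|$ and $F'(e'(s_1),\dots,e'(s_m))$.
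If two sequences of length $m+1$ are as in the definition of
$(n+1)$-uniformity, then they have the same $j$ and $|s|$, and their first
$m$ terms are as in the definition of $n$-uniformity. So they get the same
color.
\qed

Trees to which the theorem applies are easy to find. For an ordinal $\rho$
and a cardinal $\tau$ let $T(\rho,\tau)$ be the ordinal tree of all sequences
\[
 t=\langle\rho\cdot\xi_1+\beta_1,\dots,\rho\cdot\xi_k+\beta_k\rangle,\qquad
 \xi_i<\tau,\quad\rho>\beta_1>\cdots>\beta_k.
\]
Put $x(t)=\xi_k$ and $x(\emptyset)=0$. We equip this tree with the ideal of
the sets on which $x$ takes fewer than $\tau$ values. The ideal is
$\nu^+$-complete if $\nu<\cf(\tau)$. For $T=T(\rho,\tau)$, induction gives
$r_T(t)\ge\beta_k$, and so $r_T(\emptyset)\ge\rho$.

\head{Lemma 2}
{\em An ordinal tree of size at most $\kappa$ embeds into $\fs(\alpha)$ for
some $\alpha<\kappa^+$.}

\head{Proof}
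The Kleene--Brouwer order differs from $\prec$ only in that a node comes
after its extensions. It well orders the tree, as there is no infinite
branch. If $o$ is its isomorphism onto an ordinal $\alpha$, then
$t\mapsto\langle o(t|j):1\le j\le|t|\rangle$ is an embedding.
\qed

\head{Corollary}
{\em Let $\mu^{\aleph_0}\le\kappa$ and let $\lambda$ be
$\beth_{n-1}(\kappa)$-good, for instance $\lambda=\beth_n(\kappa)$. There is
$\alpha<\lambda^+$ such that for every $F:\fs(\alpha)^{<\omega}\to\mu$ some
embedding of $\fs(\kappa^+)$ into $\fs(\alpha)$ is $n$-uniform for $F$.}

\head{Proof}
We may replace $\mu$ by $\mu^{\aleph_0}$. Take $\nu$ and $\rho$ from
Theorem 1. The tree $T=T(\rho,\nu^+)$ has size at most $\lambda$, so it
embeds into some $\fs(\alpha)$ with $\alpha<\lambda^+$. Pull $F$ back to $T$
and apply Theorem 1 with $N(t)=\{t':x(t')\le x(t)\}$. By (\ref{free}) the
resulting tree map is an embedding.
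\qed

We now turn trees into ordered sets. For an ordinal tree $S$ let $L(S)$ be
the set of pairs $(s,\varepsilon)$ with $s\in S$ and
$\varepsilon\in\{-1,1\}^{|s|}$. We call $s$ the {\em support} of the pair.
Write the pair as the sequence of the nonzero signed ordinals
$\varepsilon(j)(s(j)+1)$, $j<|s|$, followed by zeros, and order $L(S)$
lexicographically. If $S_\gamma=\{s:\langle\gamma\rangle^\frown s\in S\}$,
then
\begin{equation}\label{sum}
 L(S)\cong{\sum_{\langle\gamma\rangle\in S}}^{\!\!*}L(S_\gamma)\;+\;1\;+
 \sum_{\langle\gamma\rangle\in S}L(S_\gamma),
\end{equation}
where the first sum is taken in the reverse order. An embedding $e:S\to T$
induces the order preserving map $(s,\varepsilon)\mapsto(e(s),\varepsilon)$
from $L(S)$ to $L(T)$. The set $H(\alpha)=L(\fs(\alpha))$ is the one used in
\cite{ks}, and the next lemma is their representation with the sizes
recorded.

\head{Lemma 3}
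{\em Every $L(S)$ is scattered. A scattered type of size at most $\kappa$
embeds into $L(S)$ for some tree $S\subseteq\kappa^{<\omega}$, and hence into
$H(\alpha)$ for some $\alpha<\kappa^+$.}

\head{Proof}
The first statement follows from (\ref{sum}) by induction on $\rk(S)$.
Consider the class of types which embed into some $L(S)$ with
$S\subseteq\kappa^{<\omega}$. It contains $0$ and $1$, and by (\ref{sum}) it
is closed under sums indexed by an ordinal $\gamma\le\kappa$ or by its
reverse. By induction the same holds for all $\gamma<\kappa^+$, since an
ordinal $\gamma$ with $\kappa<\gamma<\kappa^+$ is a sum of smaller ordinals
indexed by $2$ or by $\cf(\gamma)$. By Hausdorff's theorem the class contains
all scattered types of size at most $\kappa$. The last statement follows from
Lemma 2.
\qed

\head{Theorem 2}
{\em For all $n$, $\kappa$ and $\mu$,
\[
 R_n(\kappa,\mu)\le\beth_n(\kappa+\mu^{\aleph_0})\qquad\mbox{and}\qquad
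 R_1(\kappa,\mu)\le\kappa^{\mu^{\aleph_0}}.
\]
Moreover, if $\mu^{\aleph_0}\le\kappa$ and $\lambda$ is
$\beth_{n-1}(\kappa)$-good, then
$H(\alpha)\to[H(\kappa^+)]^n_{\mu,\aleph_0}$ for some $\alpha<\lambda^+$.}

\head{Proof}
We may assume that $\mu=\mu^{\aleph_0}$. Given an ordinal tree $T$ and
$G:[L(T)]^n\to\mu$, let $F(t_1,\dots,t_m)$ be the set of the $G$-colors of
those $n$-element sets all of whose supports are among $t_1,\dots,t_m$. This
is a finite subset of $\mu$, so $F$ takes at most $\mu$ values.

For the last statement let $T=\fs(\alpha)$ be as in the Corollary, and let
$e$ be an $n$-uniform embedding for $F$. On the images of increasing
$n$-tuples $F$ takes countably many values. Any set of at most $n$ nodes of
$\fs(\kappa^+)$ is contained in such a tuple. Therefore $G$ takes countably
many values on the copy of $H(\kappa^+)$ induced by $e$. The first inequality
follows by Lemma 3, on replacing $\kappa$ by $\kappa+\mu$.

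For the second inequality put $\lambda=\kappa^\mu$, so that
$\cf(\lambda)>\mu$. By Lemma 3 it is enough to treat the target $L(S)$, where
$S\subseteq\kappa^{<\omega}$. Define $d:S\to\kappa^+$ by $d(s)=d_0(s)+1$,
where $d_0(s)$ is the supremum of $d$ on the children of $s$. Let
$\rho=h_{\mu,\aleph_0,\mu}(d(\emptyset))$ and $T=T(\rho,\lambda)$. Then
$|L(T)|\le\lambda$ by (\ref{size}). Given $G:L(T)\to\mu$, apply $(*)$ to the
coloring $F$ of single nodes, and get $X$ with
$r_X(\emptyset)\ge d(\emptyset)$. We build an embedding $e:S\to T$ with
$r_X(e(s))\ge d(s)$, level by level. On the children $t$ of $e(s)$ with
$r_X(t)\ge d_0(s)$ the function $x$ takes $\lambda\ge\kappa$ values, so the
children of $s$ can be mapped increasingly into them. The range of $e$ lies
in $X$, hence $G$ takes countably many values on the induced copy of $L(S)$.
\qed

For the lower bounds we need types whose copies require trees of large rank.
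They are transfinite versions of the types in \cite[Lemma 1]{ks}. Let
$\phi_0=1$, and for $\gamma>0$ let $\phi_\gamma$ consist of blocks of type
$\sum_{\beta<\gamma}\phi_\beta$, arranged in type $\omega+\omega^*$. Then
$\phi_\gamma$ is scattered and $|\phi_\gamma|\le|\gamma|+\aleph_0$. For
nonempty $Y\subseteq L(T)$ let $S(Y)$ be the tree of all initial segments of
supports of elements of $Y$.

\head{Lemma 4}
{\em If $Y\subseteq L(T)$ has type $\phi_\gamma$, then
$\rk(S(Y))\ge\gamma$.}

\head{Proof}
We use induction on $\gamma$, for all $T$. Let $\gamma>0$. Either the first
$\omega$ blocks of $Y$ all lie to the left of the middle point in
(\ref{sum}), or the last $\omega^*$ blocks all lie to its right. There is no
infinite increasing sequence of summands on the left and no infinite
decreasing one on the right. So some block lies within one summand
$L(T_\delta)$. By the induction hypothesis $\langle\delta\rangle$ has rank at
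least $\beta$ in $S(Y)$ for every $\beta<\gamma$. Hence the root has rank at
least $\gamma$.
\qed

The next lemma is a consequence of the Erd\H os--Hajnal coloring of shift
graphs \cite{eh}. We include the short argument.

\head{Lemma 5}
{\em Let $\nu=\beth_{n-1}(\tau)$. There is $D:\nu^n\to\tau$ such that
$|Z|\le\beth_n$ whenever $Z\subseteq\nu$ and $|D[Z^n]|\le2^{\aleph_0}$.}

\head{Proof}
By the Erd\H os--Rado theorem it suffices to find $D=D_n$ such that
$D_n(a_0,\dots,a_{n-1})\neq D_n(a_1,\dots,a_n)$ whenever $a_i\neq a_{i+1}$
for all $i<n$. Let $D_1$ be the identity. For distinct $a,b:\nu\to2$ which
first differ at $\gamma$, put $\Delta(a,b)=2\cdot\gamma+a(\gamma)<\nu$, and
put $\Delta(a,a)=0$. If $a\neq b\neq c$, then $\Delta(a,b)\neq\Delta(b,c)$.
So we can take
\[
 D_{n+1}(a_0,\dots,a_n)=
 D_n\bigl(\Delta(a_0,a_1),\dots,\Delta(a_{n-1},a_n)\bigr).
\]
\qed

A node of infinite rank has arbitrarily long extensions, and these can reveal
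a countable sequence of colors term by term. This is why $\mu^{\aleph_0}$
appears in the lower bound.

\head{Lemma 6}
{\em Let $\kappa$ be uncountable and $\nu=\beth_{n-1}(\mu^{\aleph_0})$.
Suppose that $E:\fs(\alpha)\to\nu$, and that every tree
$S\subseteq\fs(\alpha)$ with $|E[S]|\le\beth_n$ has rank less than $\kappa$.
Then $H(\alpha)\not\to[\phi_\kappa]^n_{\mu,\aleph_0}$.}

\head{Proof}
Take $D:\nu^n\to{}^\omega\mu$ from Lemma 5. For $u\in[H(\alpha)]^n$ the tree
$S(u)$ is finite. Put
\[
 G(u)=\bigl\{D\bigl(E(s_1),\dots,E(s_n)\bigr)(k):
 s_1,\dots,s_n\in S(u),\ k<|S(u)|\bigr\}.
\]
This is a finite subset of $\mu$, so $G$ uses at most $\mu$ colors. Suppose
that only countably many of them occur on a set $Y$ of type $\phi_\kappa$,
and let the countable set $C\subseteq\mu$ be their union. By Lemma 4,
$\rk(S(Y))\ge\kappa$. The nodes of infinite rank in $S(Y)$ form a tree $S$,
and by induction $\rk_{S(Y)}(s)\le\omega+\rk_S(s)$ for $s\in S$. Hence
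$\rk(S)\ge\kappa$.

Let $s_1,\dots,s_n\in S$ and $k<\omega$. For each $i$ choose $y_i\in Y$ whose
support extends $s_i$ and has length greater than $k$, and choose
$u\in[Y]^n$ containing all the $y_i$. Then
$D(E(s_1),\dots,E(s_n))(k)\in G(u)\subseteq C$. So $D$ maps $E[S]^n$ into
${}^\omega C$, and $|E[S]|\le\beth_n$ by Lemma 5. This contradicts the
assumption on $E$.
\qed

\head{Theorem 3}
{\em If $\kappa>\beth_n$, then
$R_n(\kappa,\mu)>\beth_{n-1}(\mu^{\aleph_0})$.}

\head{Proof}
Let $\nu=\beth_{n-1}(\mu^{\aleph_0})$. A scattered $\psi$ of size at most
$\nu$ embeds into $H(\alpha)$ for some $\alpha<\nu^+$. Any injective
$E:\fs(\alpha)\to\nu$ satisfies the assumption of Lemma 6, because a tree of
size at most $\beth_n$ has rank less than $\kappa$. So
$\psi\not\to[\phi_\kappa]^n_{\mu,\aleph_0}$.
\qed

For $\beth_n<\kappa\le\mu^{\aleph_0}$ and $\nu=\beth_{n-1}(\mu^{\aleph_0})$
we now have $\nu^+\le R_n(\kappa,\mu)\le2^\nu$. Our last theorem shows how
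freely the value can move in this interval. It is modeled on results of
Barwise and Kunen \cite{bk} and of Shelah, V\"ais\"anen and V\"a\"an\"anen
\cite{svv} on the ordinals accessible in $L_{\nu^+\omega}$. The use of long
chains of functions to make a rank large, and of Cohen forcing to keep it
small, goes back to that work. What we need in addition is property (B)
below, which is obtained as in the usual forcing for a Kurepa tree.

\head{Theorem 4}
{\em Assume GCH. Let $\beth_{n+1}<\kappa\le\mu^{\aleph_0}$ and suppose that
$\nu=\beth_{n-1}(\mu^{\aleph_0})$ is regular, as it always is for $n\ge2$.
Let $\lambda\le\chi$ be cardinals of cofinality greater than $\nu$. Then in
some cofinality preserving forcing extension
\[
 \beth_{n-1}(\mu^{\aleph_0})=\nu,\qquad R_n(\kappa,\mu)=\lambda,\qquad
 \beth_n(\mu^{\aleph_0})=\chi.
\]}

\head{Proof}
We first add functions $g_\xi:\nu\to\nu$, $\xi<\lambda$, such that
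\begin{itemize}
\item[(A)] for $\xi<\eta$ there is $d(\xi,\eta)<\nu$ with
 $g_\xi(\gamma)<g_\eta(\gamma)$ for all $\gamma\ge d(\xi,\eta)$;
\item[(B)] if $\gamma$ is a limit ordinal and $g_\xi|\gamma=g_\eta|\gamma$,
 then $g_\xi(\gamma)=g_\eta(\gamma)$.
\end{itemize}
A condition consists of a set $a\in[\lambda]^{<\nu}$, an ordinal
$\delta<\nu$, and functions $g_\xi:\delta+1\to\nu$, $\xi\in a$, which satisfy
(B) for $\gamma\le\delta$. A condition $(a',\delta',\bar g')$ extends it if
$a'\supseteq a$, $\delta'\ge\delta$, $g'_\xi\supseteq g_\xi$ for $\xi\in a$,
and $g'_\xi(\gamma)<g'_\eta(\gamma)$ whenever $\xi<\eta$ are in $a$ and
$\delta<\gamma\le\delta'$.

A decreasing sequence of conditions of limit length less than $\nu$ has a
lower bound. If the ordinals $\delta$ are eventually constant, take the
union. Otherwise let $\delta$ be their supremum and $a$ the union of the
index sets. The resulting functions on $\delta$ are pairwise distinct, so (B)
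imposes nothing at $\delta$, and we let $g_\xi(\delta)$ be the order type of
$a\cap\xi$. The same formula extends any condition by one place. Hence
$\delta$ can be made arbitrarily large. A new index can be added to $a$ by
giving it a function that is already present, or the zero function if $a$ is
empty. So the generic functions satisfy (A) and (B).

Suppose that two conditions have the same $\delta$ and the same set of
functions, and agree on their common indices. Then their union extends both.
As $\nu^{<\nu}=\nu$, the $\Delta$-system lemma gives the $\nu^+$-chain
condition. The forcing has size $\lambda$, so by counting names the extension
$V_1$ still satisfies $\lambda^\nu=\lambda$ and $\chi^\nu=\chi$.

Let $V_2$ be obtained from $V_1$ by adding $\chi$ Cohen subsets of $\nu$,
with conditions of size less than $\nu$. Both steps preserve cofinalities and
add no sequences of ordinals of length less than $\nu$. So $\beth_n$,
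$\beth_{n+1}$, $\mu^{\aleph_0}$ and $\beth_{n-1}(\mu^{\aleph_0})$ are
unchanged, and in $V_2$ we have $\nu^{<\nu}=\nu$ and $2^\nu=\chi$. From now
on we work in $V_2$.

To prove $R_n(\kappa,\mu)\ge\lambda$ we verify the assumption of Lemma 6 for
$\alpha=\lambda$. This suffices, as every scattered type of size less than
$\lambda$ embeds into $H(\lambda)$. For $s\in\fs(\lambda)$ let $d(s)$ be the
largest of the ordinals $d(s(j+1),s(j))$, or $0$ if $|s|\le1$, and put
\[
 E(s)=\bigl\langle g_{s(j)}|(d(s)+1):j<|s|\bigr\rangle.
\]
There are at most $\nu$ such values. Let $S$ be a tree with
$|E[S]|\le\beth_n$, and let $Z$ be the set of functions which occur as terms
of members of $E[S]$. Then $|Z|\le\beth_n<\nu$. For nonempty $s\in S$, with
last term $\xi$, put
\[
 \delta(s)=\sup\{d(t):s\subseteq t\in S\},\qquad
 z_s=\bigcup\{g_\xi|(d(t)+1):s\subseteq t\in S\}.
\]
The function $z_s$ is the union of a subset of $Z$. So $\delta(s)<\nu$, and
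there are at most $\beth_{n+1}$ possibilities for $z_s$. Either
$z_s=g_\xi|(\delta(s)+1)$, or $\delta(s)$ is a limit ordinal and
$z_s=g_\xi|\delta(s)$. By (B), $z_s$ determines the pair
\[
 c(s)=\bigl(\delta(s),g_\xi(\delta(s))\bigr).
\]
If $s'\in S$ is a child of $s$ with last term $\xi'$, then
$d(\xi',\xi)\le\delta(s')\le\delta(s)$, and so by (A) the pair $c(s')$ is
lexicographically smaller than $c(s)$. Thus the nonempty nodes of $S$ are
mapped decreasingly into a well ordered set of size at most $\beth_{n+1}$.
It follows that $\rk(S)<\beth_{n+1}^+\le\kappa$.

To prove $R_n(\kappa,\mu)\le\lambda$ it is enough, by Theorem 2 with
$\mu^{\aleph_0}$ in place of $\kappa$, to show that $\lambda$ is $\nu$-good.
Fix $\beta<\lambda^+$ and a function $h=h_{\mu',\theta,\nu'}$ with
$\nu'\le\nu$. As $\theta<\nu$, the set $P$ in the definition of $h$ belongs
to $V_1$. Using bijections from $V_1$, we can therefore code the nodes of
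$W(\beta)$ by functions $y:\nu\to\lambda$. Let $\pi(y)$ be the rank of the
node coded by $y$, or $0$ if $y$ codes no node. Then $\pi$ is definable in
$V_2$ from parameters in $V_1$, and its range is $h(\beta)+1$.

Each $y$ has a Cohen name over $V_1$ which is given by $\nu$ antichains, each
of size at most $\nu$, with labels from $\lambda$. Call such a name
{\em small} if it mentions only the first $\nu$ of the $\chi$ Cohen sets. In
$V_1$ there are at most $\lambda^\nu=\lambda$ small names. Let $B$ be the set
of ordinals $\gamma$ such that some condition forces $\pi(\dot y)=\gamma$ for
some small name $\dot y$. By the chain condition, $|B|\le\lambda$. Any name
of the above form mentions at most $\nu$ Cohen sets, so a permutation of
$\chi$ carries it to a small name. The induced automorphism of the forcing
fixes the canonical names of the parameters of $\pi$. Hence every value of
$\pi$ is in $B$, and $h(\beta)<\lambda^+$.
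\qed

\end{document}
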